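\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Ext{\operatorname{Ext}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\depth{\operatorname{depth}}
\newcommand\height{\operatorname{height}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Cohen-Macaulay third powers]
{On prime ideals with a Cohen-Macaulay third power}
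\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a radical ideal of a regular ring $R.$ For Stanley-Reisner ideals,
Terai and Trung proved that $I$ is a complete intersection as soon as $R/I^3$
is Cohen-Macaulay. We show that this criterion fails for prime ideals.
In every characteristic other than two, the ideal of the spinor tenfold has a
Cohen-Macaulay cube. In characteristic zero it is not even a cohomologically
complete intersection, and it leads to counterexamples of every height $c \geq 5$
and every dimension $d \geq 1.$ We also show that in characteristic zero the
ideal of the Cayley plane has Cohen-Macaulay symbolic powers exactly up to
the fourth.
\end{abstract}

\maketitle

\section{Introduction}
Let $(R,\fm)$ be a regular local ring, or a polynomial ring over a field with its
homogeneous maximal ideal. Let $I \subset R$ be a radical ideal with
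$\dim R/I > 0,$ homogeneous in the second case. By a theorem of Cowsik and Nori
(cf. \cite{CN}), $I$ is a complete intersection if and only if $R/I^m$ is
Cohen-Macaulay for all $m \geq 1.$ This raises the question of which single power
already detects complete intersections.

The square is enough for a prime of height two in a three-dimensional regular
local ring (Huneke, cf. \cite{Hu}). It is not enough in general. Radical Gorenstein
ideals of height three have a Cohen-Macaulay square (Herzog, cf. \cite{He}), and
so do certain ideals that are not Gorenstein (Mantero and Xie, cf. \cite{MX}).

For Stanley-Reisner ideals the answer is the third power. Following work of
Minh and Trung (cf. \cite{MT}) and of Varbaro (cf. \cite{Va}), Terai and Trung
(cf. \cite{TT}) proved two statements for any fixed $m \geq 3.$ If $R/I^m$ is
Cohen-Macaulay, then $I$ is a complete intersection. If $R/I^{(m)}$ is
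Cohen-Macaulay, where $I^{(m)}$ is the symbolic power, then all symbolic powers
are Cohen-Macaulay. In the second case $H^i_I(R) = 0$ for all $i \neq \height I$
(cf. \cite{Ly}), so $I$ is a cohomologically complete intersection in the sense
of \cite{HeS}.

The question considered here is whether the third power has this property for
arbitrary radical ideals. We know of no earlier example of a radical ideal of
positive dimension which has a Cohen-Macaulay cube and is not a complete
intersection. The answer is negative, even for a prime defining an isolated
singularity.

\begin{theorem} \label{1.1} Let $k$ be an algebraically closed field with
$\operatorname{char} k \neq 2.$ Let $I \subset R = k[x_1,\ldots,x_{16}]$ be the
ideal of the spinor tenfold in $\mathbb P^{15},$ a prime of height five minimally
generated by ten quadrics. Then:
\begin{itemize}
\item[(a)] The rings $R/I,$ $R/I^2$ and $R/I^3$ are Cohen-Macaulay of dimension
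$11.$ Moreover $I^m = I^{(m)}$ for all $m \geq 1.$
\end{itemize}
If $\operatorname{char} k = 0,$ then in addition:
\begin{itemize}
\item[(b)] $\depth R/I^m = 7$ for all $m \geq 4.$
\item[(c)] $H^i_I(R) \neq 0$ if and only if $i \in \{5, 9\}.$
\end{itemize}
\end{theorem}

Linear sections and additional variables give examples in all positive dimensions.

\begin{corollary} \label{1.2} Let $c \geq 5$ and $d \geq 1.$ There are a regular
local ring $A$ and a prime $\mathfrak p \subset A$ of height $c$ such that
$A/\mathfrak p$ is Gorenstein of dimension $d$ and the following conditions on an
integer $m \geq 1$ are equivalent:
\begin{itemize}
\item[(i)] $A/\mathfrak p^m$ is Cohen-Macaulay.
\item[(ii)] $m \leq 3.$
\end{itemize}
In particular, there is a one-dimensional prime $\mathfrak p$ with
$\mathfrak p^{(2)} = \mathfrak p^2$ and $\mathfrak p^{(3)} = \mathfrak p^3$ which
is not a complete intersection.
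\end{corollary}

For symbolic powers the exponent four fails as well.

\begin{theorem} \label{1.3} Let $k$ be algebraically closed of characteristic zero.
Let $I \subset R = k[x_1,\ldots,x_{27}]$ be the ideal of the Cayley plane in
$\mathbb P^{26},$ a prime of height ten. Then:
\begin{itemize}
\item[(a)] $R/I^{(m)}$ is Cohen-Macaulay of dimension $17$ for $1 \leq m \leq 4.$
\item[(b)] $\depth R/I^{(m)} = 9$ for all $m \geq 5.$
\item[(c)] $H^i_I(R) \neq 0$ if and only if $i \in \{10, 18\}.$
\end{itemize}
\end{theorem}

These results settle the question for the third power and for the third and fourth
symbolic powers. They do not decide whether some larger exponent works for all
ideals (cf. Problem \ref{6.4}).

The tools in the proofs are known. The normal bundles of the two varieties are
classical (cf. \cite{Ku} and \cite{IM}), as is the decomposition of the two
polynomial rings into irreducible representations (cf. \cite{HU}). Raicu, Weyman and
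Witt (cf. \cite{RWW}) used Bott's theorem to study the powers of determinantal and
Pfaffian ideals together with their local cohomology. The counting argument in
Lemma \ref{3.2} is an instance of the criterion for homogeneous bundles without
intermediate cohomology, due to Costa and Mir\'o-Roig for Grassmannians
(cf. \cite{CM}) and extended in \cite{DFR} and \cite{FNR}. The statements (c) can
also be deduced from the Betti numbers of the two varieties (cf. \cite{Og}).
Our contribution is the Cohen-Macaulay property and the depth of the powers.

Section 2 collects the facts we use. In Section 3 we compute the cohomology of the
symmetric powers of the conormal bundles. Section 4 contains the proofs of the two
theorems in characteristic zero, and Section 5 treats odd characteristic. In
Section 6 we prove Corollary \ref{1.2} and give examples.

\section{Preliminaries on symbolic powers and homogeneous bundles}
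Let $k$ be algebraically closed and $R = k[x_1,\ldots,x_n].$ Let
$X \subset \Proj R$ be a smooth irreducible subvariety of positive dimension, with
prime ideal $I$ and ideal sheaf $\cI.$ We write $\cN = \cI/\cI^2$ for the conormal
bundle. For $j \geq 0$ put
\[
M_j = \bigoplus_{t \in \mathbb Z} H^0(X, (\Sym^j \cN)(t)).
\]
By convention $I^{(0)} = I^0 = R.$

\begin{lemma} \label{2.1} In this situation the following holds:
\begin{itemize}
\item[(a)] There are natural exact sequences
$0 \to I^{(j+1)} \to I^{(j)} \stackrel{\sigma_j}{\longrightarrow} M_j.$ The maps
$\sigma_j$ are compatible with products, and $\bigoplus_j M_j$ is a domain.
\item[(b)] $H^0_{\fm}(M_j) = H^1_{\fm}(M_j) = 0,$ and for $i \geq 1$
\[
H^{i+1}_{\fm}(M_j) \simeq \bigoplus_{t \in \mathbb Z} H^i(X, (\Sym^j \cN)(t)).
\]
\item[(c)] Let $J_0 \supseteq J_1 \supseteq \ldots$ be homogeneous ideals such that
$J_j \subseteq I^{(j)}$ and $\sigma_j(J_j) = M_j$ for all $j.$ Then $J_j = I^{(j)}$
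and $I^{(j)}/I^{(j+1)} \simeq M_j$ for all $j.$
\end{itemize}
\end{lemma}

\begin{proof} Since $X$ is smooth, $\cI^j/\cI^{j+1} \simeq \Sym^j \cN$ is locally
free on $X.$ Hence $I^j$ has no associated primes other than $I$ and possibly $\fm,$
and so $I^{(j)} = \bigoplus_t H^0(\cI^j(t)).$ Taking sections in
\[
0 \to \cI^{j+1} \to \cI^j \to \Sym^j \cN \to 0
\]
gives the sequences in (a). A product of non-zero sections of the bundles
$(\Sym^j \cN)(t)$ is non-zero at the generic point of $X,$ so the bigraded ring
$\bigoplus_j M_j$ is a domain. Statement (b) is the usual comparison of local
cohomology and sheaf cohomology.

Under the assumptions of (c) we have $I^{(j)} = J_j + I^{(j+1)}$ for all $j.$
By iteration $I^{(j)} = J_j + I^{(N)}$ for all $N \geq j.$ A non-zero form in
$I^{(N)}$ vanishes to order at least $N$ at a point of $X,$ so its degree is at
least $N.$ Thus $I^{(j)}$ and $J_j$ agree in all degrees below $N,$ for every $N.$
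\end{proof}

Next we introduce the two varieties.

\begin{definition} \label{2.2} Let $r \in \{5,6\}.$ Consider the Dynkin diagram
formed by the chain of vertices $1,3,4,\ldots,r$ and a vertex $2$ joined to $4.$
It has type $D_5$ for $r = 5$ and type $E_6$ for $r = 6.$ Let $G$ be the simply
connected group of this type, with simple roots $\alpha_i,$ fundamental weights
$\omega_i$ and $\rho = \sum \omega_i.$ Let $V(\lambda)$ be the irreducible $G$-module of
highest weight $\lambda.$

Let $P \subset G$ be the parabolic subgroup which contains the root groups of all
negative roots and whose Levi factor $L$ has the simple roots $\alpha_i,$ $i \neq r.$
For an $L$-dominant weight $\lambda$ let $V_L(\lambda)$ be the irreducible $L$-module
of highest weight $\lambda,$ and let $\cE(\lambda)$ be the associated vector bundle on
$X = G/P.$ The line bundle $\cE(\omega_r) = \cO_X(1)$ embeds $X$ into $\Proj R,$
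where $R = \Sym V(\omega_r).$ The variety $X$ is the \emph{spinor tenfold} for
$r = 5$ and the \emph{Cayley plane} for $r = 6.$
\end{definition}

We put $n = \dim R,$ $d = \dim R/I,$ $c = \height I$ and $s = 2r-4.$ Their values are
\[
\begin{array}{c|cccc}
r & n & d & c & s \\ \hline
5 & 16 & 11 & 5 & 6 \\
6 & 27 & 17 & 10 & 8
\end{array}
\]
For $r = 5$ we assume $\operatorname{char} k \neq 2,$ and for $r = 6$ we assume
$\operatorname{char} k = 0.$

\begin{remark} \label{2.3} We use the following classical facts (cf. \cite{Mu} for
$r = 5$ and \cite{IM} for $r = 6$):
\begin{itemize}
\item[(a)] The ideal $I$ is generated by its quadrics, and $I_2 \simeq V(\omega_1)$
as a $G$-module. This space has dimension $10$ for $r = 5$ and $27$ for $r = 6.$
\item[(b)] For $r = 5$ the variety $X$ has degree $12$ and canonical bundle
$\cO_X(-8).$
\item[(c)] For $r = 6$ there is a $G$-invariant cubic $F \in R$ whose partial
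derivatives span $I_2.$
\end{itemize}
\end{remark}

\begin{remark} \label{2.4} Let $\operatorname{char} k = 0$ and let $\lambda$ be
$L$-dominant. Bott's theorem (cf. \cite{Bo} or \cite[II.5]{Ja}) states:
\begin{itemize}
\item[(a)] If $\langle \lambda + \rho, \alpha^{\vee} \rangle = 0$ for some positive
root $\alpha,$ then $H^i(X, \cE(\lambda)) = 0$ for all $i.$
\item[(b)] Otherwise $H^i(X, \cE(\lambda)) \neq 0$ for exactly one $i,$ namely the
number of positive roots $\alpha$ with
$\langle \lambda + \rho, \alpha^{\vee} \rangle < 0.$
\item[(c)] $H^0(X, \cE(\lambda))$ equals $V(\lambda)$ if $\lambda$ is dominant, and
it is zero otherwise.
\end{itemize}
\end{remark}

\section{On the symmetric powers of the conormal bundle}
We begin by writing $\Sym^j \cN$ as a sum of irreducible bundles. Let $\Lambda_j$ be
the set of pairs $(a,e)$ of non-negative integers with $a + 2e = j,$ where for $r = 5$
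we require $e = 0.$

\begin{lemma} \label{3.1} With the notation of Definition \ref{2.2} we have:
\begin{itemize}
\item[(a)] $\cN(2) \simeq \cE(\omega_1).$
\item[(b)] If $r = 6,$ then $F \in I^{(2)}$ and $\sigma_2(F) \neq 0.$
\item[(c)] If $\operatorname{char} k = 0,$ then for all $j \geq 0$ there is a
$G$-equivariant isomorphism
\[
\Sym^j \cN \simeq \bigoplus_{(a,e) \in \Lambda_j} \cE(a\omega_1)(-2a-3e).
\]
\end{itemize}
\end{lemma}

\begin{proof} By Remark \ref{2.3} (a) the fibre $W$ of $\cN(2)$ at the base point of
$G/P$ is a quotient of the $P$-module $V(\omega_1).$ Decompose $V(\omega_1)$ into
weight spaces for the one-dimensional central torus of $L.$ The space containing the
highest weight vector is the irreducible $L$-module $V_L(\omega_1),$ and it generates
$V(\omega_1)$ as a $P$-module. So every proper $P$-submodule lies in the sum of the
remaining weight spaces, and $W$ maps onto $V_L(\omega_1).$ The latter is the standard
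representation of type $A_4$ for $r = 5,$ and the vector representation of type $D_5$
for $r = 6.$ In both cases its dimension is $c = \dim W.$ This proves (a).

Let $r = 6.$ The partial derivatives of $F$ lie in $I,$ and $F \in I$ by Euler's
formula. Hence $F \in I^{(2)}.$ Some second derivative of $F$ is a non-zero linear
form, which does not lie in $I.$ Therefore $F \notin I^{(3)},$ and (b) follows from
Lemma \ref{2.1} (a).

For $r = 5$ the $L$-module $\Sym^j W$ is irreducible of highest weight $j\omega_1,$
which gives (c). For $r = 6$ the section $\sigma_2(F)$ of $(\Sym^2 \cN)(3)$ is non-zero
and $G$-invariant, so it vanishes nowhere. It defines a subbundle
$\cO_X(-3) \subset \Sym^2 \cN$ whose fibre is spanned by the invariant quadric of the
vector representation. The $j$-th symmetric power of that representation is the direct
sum, over $a + 2e = j,$ of the products of the $e$-th power of this quadric with the
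harmonic polynomials of degree $a.$ The harmonic polynomials in $\Sym^a W$ form
the module $V_L(a\omega_1).$ This proves (c).
\end{proof}

\begin{lemma} \label{3.2} Let $\operatorname{char} k = 0,$ $a \geq 0$ and
$u \in \mathbb Z.$ For $0 < i < \dim X$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $H^i(X, \cE(a\omega_1)(-u)) \neq 0.$
\item[(ii)] $i = s$ and $s \leq u \leq a + r - 2.$
\end{itemize}
\end{lemma}

\begin{proof} Put $\lambda = a\omega_1 - u\omega_r.$ The positive roots of $L$ pair
positively with $\lambda + \rho.$ So only the positive roots involving $\alpha_r$
matter. The coefficients of $\alpha_1$ and of $\alpha_r$ in a positive root are at most
one (cf. \cite[Planches IV, V]{Bou}). For $\epsilon \in \{0,1\}$ let $\Phi_{\epsilon}$ be
the set of positive roots in which $\alpha_r$ has coefficient $1$ and $\alpha_1$ has
coefficient $\epsilon.$ The root system is simply laced, so
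\[
\langle \lambda + \rho, \alpha^{\vee} \rangle = |\alpha| + \epsilon a - u
\quad \text{for } \alpha \in \Phi_{\epsilon},
\]
where $|\alpha|$ is the sum of the coefficients of $\alpha.$ The values of $|\alpha|,$
with multiplicities, are
\[
\begin{array}{c|c|c}
r & \Phi_0 & \Phi_1 \\ \hline
5 & 1,2,3,3,4,5 & 4,5,6,7 \\
6 & 1,2,3,4,4,5,6,7 & 5,6,7,8,8,9,10,11
\end{array}
\]
Thus $\Phi_0$ has $s$ elements, and its values are all the integers in $[1,s-1].$ The
values on $\Phi_1$ are all the integers in $[r-1,h],$ where $h = 7$ for $r = 5$ and
$h = 11$ for $r = 6.$

Now apply Remark \ref{2.4}. If $u$ lies in $[1,s-1]$ or in $[a+r-1,a+h],$ all
cohomology vanishes. If $u \leq 0,$ there is only $H^0.$ If $u > a+h,$ there is only
$H^{\dim X}.$ The remaining case is $s \leq u \leq a+r-2.$ There the pairing is negative
on $\Phi_0$ and positive on $\Phi_1,$ so $H^s$ is the only non-zero cohomology group.
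\end{proof}

\begin{corollary} \label{3.3} Let $\operatorname{char} k = 0$ and $j \geq 0.$ Then
$H^i_{\fm}(M_j) = 0$ for all $i \neq s+1, d.$ Moreover $H^{s+1}_{\fm}(M_j) \neq 0$ if
and only if $j \geq r-2.$
\end{corollary}

\begin{proof} Since $s = 2r-4,$ the interval in Lemma \ref{3.2} (ii) is non-empty
exactly when $a \geq r-2.$ The largest $a$ with $(a,e) \in \Lambda_j$ is $a = j.$
So the claim follows from Lemma \ref{2.1} (b) and Lemma \ref{3.1} (c).
\end{proof}

\section{The case of characteristic zero}
Throughout this section $\operatorname{char} k = 0.$ Corollary \ref{3.3} concerns the
modules $M_j,$ which a priori may be larger than the quotients $I^{(j)}/I^{(j+1)}.$
We show that they coincide.

\begin{proposition} \label{4.1} For all $j \geq 0$ there is an isomorphism
$I^{(j)}/I^{(j+1)} \simeq M_j.$ Furthermore:
\begin{itemize}
\item[(a)] $I^{(j)} = I^j$ if $r = 5.$
\item[(b)] $I^{(j)} = \sum_{a+2e = j} F^e I^a$ if $r = 6.$
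\end{itemize}
In both cases $I^{(2j)} \subseteq I^j.$
\end{proposition}

\begin{proof} Put $J_j = \sum_{(a,e) \in \Lambda_j} F^e I^a,$ which for $r = 5$ means
$J_j = I^j.$ These ideals are $G$-stable, and $J_j \subseteq I^{(j)}$ by
Lemma \ref{3.1} (b). They form a descending chain with $J_{2j} \subseteq I^j,$ where for
$r = 6$ we use $F \in I.$ By Lemma \ref{2.1} (c) it remains to prove
$\sigma_j(J_j) = M_j.$

Lemma \ref{3.1} (c) and Remark \ref{2.4} (c) give a decomposition of $G$-modules
\[
M_j \simeq \bigoplus_{(a,e) \in \Lambda_j} \; \bigoplus_{b \geq 0}
V(a\omega_1 + b\omega_r).
\]
For fixed $j$ the integer $a$ determines $e,$ so the summands are pairwise
non-isomorphic. Let $x \in R_1$ and $q \in I_2$ be highest weight vectors. Then
$\sigma_0(x) \neq 0$ because $I$ contains no linear forms. For the same reason some
derivative of $q$ is not in $I,$ so $\sigma_1(q) \neq 0.$ For $(a,e) \in \Lambda_j$ and
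$b \geq 0$ the form $x^b q^a F^e$ lies in $J_j.$ By Lemma \ref{2.1} (a) and
Lemma \ref{3.1} (b),
\[
\sigma_j(x^b q^a F^e) = \sigma_0(x)^b \, \sigma_1(q)^a \, \sigma_2(F)^e \neq 0.
\]
This is a highest weight vector of weight $a\omega_1 + b\omega_r.$ Hence the $G$-module
$\sigma_j(J_j)$ contains every summand of $M_j.$
\end{proof}

\begin{theorem} \label{4.2} Let $I \subset R$ be the ideal of the variety in
Definition \ref{2.2}. Then:
\begin{itemize}
\item[(a)] $R/I^{(m)}$ is Cohen-Macaulay for $1 \leq m \leq r-2.$
\item[(b)] $\depth R/I^{(m)} = s+1$ for $m \geq r-1.$
\item[(c)] $H^i_I(R) \neq 0$ if and only if $i = c$ or $i = n-s-1.$
\end{itemize}
\end{theorem}

\begin{proof} By Proposition \ref{4.1} there are exact sequences
\begin{equation} \label{seq}
0 \to M_m \to R/I^{(m+1)} \to R/I^{(m)} \to 0, \quad m \geq 0.
\end{equation}
Corollary \ref{3.3} and induction on $m$ give $H^i_{\fm}(R/I^{(m)}) = 0$ for all
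$i \neq s+1, d.$ Because $s+2 < d,$ the long exact cohomology sequences contain the
short exact sequences
\[
0 \to H^{s+1}_{\fm}(M_m) \to H^{s+1}_{\fm}(R/I^{(m+1)}) \to
H^{s+1}_{\fm}(R/I^{(m)}) \to 0.
\]
So $H^{s+1}_{\fm}(R/I^{(m)}) \neq 0$ if and only if $H^{s+1}_{\fm}(M_j) \neq 0$ for some
$j < m.$ By Corollary \ref{3.3} this happens exactly for $m \geq r-1.$ This proves (a)
and (b).

The symbolic powers are cofinal with the ordinary powers by Proposition \ref{4.1}.
Therefore
\[
H^i_I(R) \simeq \varinjlim \Ext^i_R(R/I^{(m)}, R).
\]
By graded local duality the modules in this direct system vanish unless $i = n-d = c$ or
$i = n-s-1.$ For $i = n-s-1$ the transition maps are dual to the surjections above, so
they are injective. The modules are non-zero for $m \geq r-1,$ and hence so is their
limit. Finally $H^c_I(R) \neq 0$ since $c$ is the grade of $I.$
\end{proof}

The case $r = 6$ of Theorem \ref{4.2} is Theorem \ref{1.3}. The case $r = 5,$ together
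with Proposition \ref{4.1} (a), proves Theorem \ref{1.1} in characteristic zero.

\section{The case of odd characteristic}
Now let $r = 5$ and $\operatorname{char} k \neq 2.$ Bott's theorem fails in positive
characteristic, and we replace it by two fibrations. Let $\cL(\lambda)$ be the line bundle
of weight $\lambda$ on any partial flag variety of $G$ on which it is defined. Its
cohomology does not depend on the choice of that variety.

\begin{remark} \label{5.1} The following statements hold in every characteristic:
\begin{itemize}
\item[(a)] $H^0(\cL(\lambda)) = 0$ unless $\lambda$ is dominant. If $\lambda$ is dominant,
then $H^i(\cL(\lambda)) = 0$ for all $i > 0$ by Kempf's vanishing theorem
(cf. \cite[II.2 and II.4]{Ja}).
\item[(b)] For dominant weights $\lambda$ and $\mu$ the multiplication map
\[
H^0(\cL(\lambda)) \otimes H^0(\cL(\mu)) \to H^0(\cL(\lambda+\mu))
\]
is surjective (Ramanan and Ramanathan, cf. \cite{RR}).
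\end{itemize}
\end{remark}

\begin{proposition} \label{5.2} Let $I$ be the ideal of the spinor tenfold. Then:
\begin{itemize}
\item[(a)] $I^{(j)} = I^j$ and $I^j/I^{j+1} \simeq M_j$ for all $j \geq 0.$
\item[(b)] $H^i_{\fm}(M_j) = 0$ for $i < 11$ and $j \leq 2.$
\end{itemize}
\end{proposition}

\begin{proof} For a set $S$ of vertices of the diagram let $P_S$ be the parabolic subgroup
whose Levi factor omits the simple roots in $S.$ Thus $P = P_5.$ Put
$\cE = \cE(\omega_1) = \cN(2).$ Its dual is $\cE^{\vee} = \cE(\omega_2 - \omega_5).$
The projections $\pi : G/P_{1,5} \to X$ and $\pi' : G/P_{2,5} \to X$ are the
$\mathbb P^4$-bundles associated with $\cE$ and $\cE^{\vee}.$ For $j \geq 0$ and
$t \in \mathbb Z$ we have
\[
\pi_* \cL(j\omega_1 + t\omega_5) = (\Sym^j \cE)(t), \qquad
\pi'_* \cL(j\omega_2 + (t-j)\omega_5) = (\Sym^j \cE^{\vee})(t),
\]
and the higher direct images vanish.

Hence the component of $M_j$ of degree $2j+t$ is $H^0(\cL(j\omega_1 + t\omega_5)),$ which
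is zero for $t < 0.$ The weights $\omega_1$ and $\omega_5$ are minuscule, so
$H^0(\cL(\omega_1))$ and $H^0(\cL(\omega_5))$ are irreducible. They are therefore the
images of $I_2$ and of $R_1.$ By Remark \ref{5.1} (b) it follows that
$\sigma_j(I^j) = M_j.$ Now Lemma \ref{2.1} (c) gives (a).

By Lemma \ref{2.1} (b), statement (b) amounts to
\[
H^i(X, (\Sym^j \cE)(t)) = 0 \quad \text{for } 0 < i < 10, \; j \leq 2, \;
t \in \mathbb Z.
\]
For $t \geq 0$ this is Kempf's vanishing theorem.

Let $-5 \leq t \leq -1.$ The fibres of $G/P_{1,5} \to G/P_1$ are smooth quadrics of
dimension six, and $\cL(j\omega_1 + t\omega_5)$ restricts to $\cO(t)$ on them. This line
bundle has no cohomology on such a quadric. So all direct images on $G/P_1$ vanish, and
$(\Sym^j \cE)(t)$ has no cohomology.

Finally let $t \leq -6.$ As $j \leq 2$ and $\operatorname{char} k \neq 2,$ the dual of
$\Sym^j \cE$ is $\Sym^j \cE^{\vee}.$ By Serre duality and Remark \ref{2.3} (b), the space
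$H^i(X, (\Sym^j \cE)(t))$ is dual to
\[
H^{10-i}(G/P_{2,5}, \cL(j\omega_2 + v\omega_5)), \quad \text{where }
v = -8-t-j \geq -4.
\]
For $v \geq 0$ this vanishes by Kempf's theorem, since $10 - i > 0.$ The fibres of
$G/P_{2,5} \to G/P_2$ are projective spaces $\mathbb P^4,$ on which the line bundle has
degree $v.$ So for $-4 \leq v \leq -1$ it has no cohomology at all.
\end{proof}

By Proposition \ref{5.2} (a) the sequences \eqref{seq} are exact here too. For
$m = 0,1,2$ their left-hand terms have depth $11$ by Proposition \ref{5.2} (b). Hence
$R/I,$ $R/I^2$ and $R/I^3$ are Cohen-Macaulay. This completes the proof of
Theorem \ref{1.1}.

\section{On linear sections and examples}
For a graded ring $A$ we write $e(A)$ for its multiplicity. The next lemma transfers both
the Cohen-Macaulay property of a power and its failure to linear sections.

\begin{lemma} \label{6.1} Let $R$ be a polynomial ring over an infinite field. Let
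$I \subset R$ be a homogeneous radical ideal of height $c$ such that $R/I$ is
Cohen-Macaulay. Let $\bar R$ be the quotient of $R$ by linear forms that form a regular
sequence on $R/I,$ and assume that $J = I\bar R$ is radical. Then $R/I^m$ is
Cohen-Macaulay if and only if $\bar R/J^m$ is Cohen-Macaulay.
\end{lemma}

\begin{proof} At each of their minimal primes, $I$ and $J$ localize to the maximal ideal
of a regular local ring of dimension $c.$ Since $e(R/I) = e(\bar R/J),$ the associativity
formula gives
\begin{equation} \label{mult}
e(R/I^m) = \binom{m+c-1}{c}\, e(R/I) = e(\bar R/J^m).
\end{equation}
Extend the given forms to a linear system of parameters of $R/I.$ This yields a common
Artinian reduction of $R/I^m$ and $\bar R/J^m.$ Each of the two rings is Cohen-Macaulay if
and only if the length of this reduction equals its multiplicity
(cf. \cite[Section 4.7]{BH}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}] Let $I \subset R$ be the ideal of the spinor
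tenfold in characteristic zero. The ring $R/I$ is Cohen-Macaulay, and so it is Gorenstein
by Remark \ref{2.3} (b).

Let $K = k(T_{ij}),$ where $1 \leq i \leq 10$ and $1 \leq j \leq 16,$ and put
$\ell_i = \sum_j T_{ij} x_j.$ The subscheme of $X \times \mathbb A^{160}$ defined by
$\ell_1, \ldots, \ell_{10}$ is a vector bundle over $X.$ It is therefore integral of
dimension $160,$ and it maps onto $\mathbb A^{160}.$ So its generic fibre is integral of
dimension zero. Put
\[
\bar R = (K \otimes_k R)/(\ell_1,\ldots,\ell_{10}), \qquad J = I\bar R.
\]
Then $\bar R/J$ is a one-dimensional Gorenstein ring whose $\Proj$ is integral. Hence $J$
is a prime of height five. By Theorem \ref{1.1} and Lemma \ref{6.1}, $\bar R/J^m$ is
Cohen-Macaulay if and only if $m \leq 3.$

Let $y$ be a new variable. Passing from $J$ to $J\bar R[y]$ raises the dimension by one and
preserves these properties. Passing from $J$ to $(J,y) \subset \bar R[y]$ raises the height
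by one. It also preserves them, because
\[
\bar R[y]/(J,y)^m \simeq \bigoplus_{j=1}^m \bar R/J^j
\]
as $\bar R$-modules. After repeating these two steps and localizing at the homogeneous
maximal ideal, we obtain $A$ and $\mathfrak p$ for all $c \geq 5$ and $d \geq 1.$

The prime $\mathfrak p$ is not a complete intersection, since $A/\mathfrak p^4$ is not
Cohen-Macaulay. For $d = 1$ condition (i) means $\mathfrak p^{(m)} = \mathfrak p^m.$
\end{proof}

The first example shows that the cube in Theorem \ref{1.1} has the smallest multiplicity
allowed by its initial degree.

\begin{example} \label{6.2} Let $I$ be the ideal of the spinor tenfold. Reduce $R$ modulo a
linear system of parameters of $R/I.$ We obtain a polynomial ring $(S,\mathfrak n)$ in five
variables and an ideal $\mathfrak a = IS$ generated by ten quadrics. By Theorem \ref{1.1} (a)
and \eqref{mult}, the length of $S/\mathfrak a^3$ is $12 \cdot \binom{7}{5} = 252.$ On the
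other hand $\mathfrak a^3 \subseteq \mathfrak n^6,$ and $S/\mathfrak n^6$ has length
$\binom{10}{5} = 252.$ Therefore
\[
\mathfrak a^3 = \mathfrak n^6.
\]
So $I^3$ has the same graded Betti numbers as $\mathfrak n^6.$ It is minimally generated by
$210$ sextics and has a linear resolution of length five.
\end{example}

The second example shows that the phenomenon occurs for smooth curves.

\begin{example} \label{6.3} Let $\operatorname{char} k = 0.$ By a theorem of Mukai
(cf. \cite{Mu}), a canonical curve of genus seven without a $g^1_4$ is a transversal linear
section of the spinor tenfold. This applies to the general curve of genus seven. Let
$J \subset \bar R = k[y_0,\ldots,y_6]$ be its ideal. By Theorem \ref{1.1} and
Lemma \ref{6.1}, $\bar R/J^m$ is Cohen-Macaulay if and only if $m \leq 3.$

No canonical curve of genus $g \geq 8$ has an ideal with a Cohen-Macaulay cube. Indeed, its
ideal has height $c = g-2$ and multiplicity $2c+2,$ and it contains no linear forms. If the
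cube is Cohen-Macaulay, the comparison of lengths in Example \ref{6.2} gives
\[
\binom{c+5}{5} \leq (2c+2)\binom{c+2}{2},
\]
that is, $(c+3)(c+4)(c+5) \leq 120(c+1).$ This is an equality for $c = 5$ and is false for
all $c \geq 6.$
\end{example}

\begin{problem} \label{6.4} Is there an integer $m_0,$ independent of $R$ and $I,$ such that
a radical ideal $I$ of positive dimension is a complete intersection whenever $R/I^m$ is
Cohen-Macaulay for all $m \leq m_0$? By Theorem \ref{1.1} such an integer is at least four.
The Cayley plane does not improve this bound. For its ideal the cubic $F$ lies in
$I^{(2)} \setminus I^2,$ so $R/I^2$ has depth zero.
\end{problem}

\end{document}
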